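\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\sing{\mathrm{sing}}
\DeclareMathOperator{\BBox}{Box}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Star}{Star}

\begin{document}

\title{Lattice points in subdivided cones, one ray at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Payne's formula for the lattice point generating function of a simplicially subdivided cone, together with its version relative to a special cone. The formula holds before any lattice is chosen, and in that form it follows by multiplying out one-dimensional telescoping sums.
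\end{abstract}

\maketitle

\section{Introduction}

Fix a lattice $N$, a strongly convex rational polyhedral cone $\sigma \subset N_\R$, and a rational simplicial fan $\Delta$ with support $\sigma$. Payne \cite{Payne} expressed the series
\[
G_\sigma = \sum_{v \in \sigma \cap N} x^v
\]
in terms of the links in $\Delta$ and the lattice points in finitely many parallelepipeds. We derive his formula from the fact that a half-line minus a translate of itself is a segment.

Denote the primitive ray generators of $\Delta$ by $v_1, \ldots, v_s$, and put $x_i = x^{v_i}$. We identify each cone of $\Delta$ with the set of indices of its rays, and write $0$ for the zero cone. The link $\lk \tau$ of a cone $\tau$ consists of the $\gamma \in \Delta$ with $\gamma \cap \tau = \emptyset$ and $\gamma \cup \tau \in \Delta$. Let $V(\tau)$ be the set of rays of $\lk \tau$, so that $\Star \tau = \tau \sqcup V(\tau)$ is the set of rays of the cones containing $\tau$. The multivariate $h$-polynomial of the link is
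\[
H_{\lk \tau} = \sum_{\gamma \in \lk \tau} \ \prod_{i \in \gamma} x_i \prod_{j \in V(\tau) \smallsetminus \gamma} (1-x_j),
\]
and $H_\Delta = H_{\lk 0}$. Let $B_\tau$ be the sum of $x^v$ over the lattice points of
\[
\BBox(\tau) = \Big\{ \sum_{i \in \tau} a_i v_i \ \Big| \ 0 < a_i < 1 \Big\},
\]
and let $\Delta^\sing$ be the set of cones of $\Delta$ that are not unimodular.

\begin{theorem}[{\cite[Theorem 1.1]{Payne}}] \label{main}
With the notation above,
\[
\prod_{i=1}^s (1-x_i) \cdot G_\sigma \ = \ H_\Delta + \sum_{\tau \in \Delta^\sing} B_\tau \cdot H_{\lk \tau} \prod_{j \notin \Star \tau} (1-x_j).
\]
\end{theorem}

Payne also proved a more general formula, relative to a \emph{special cone}, meaning a common face $\lambda$ of all maximal cones of $\Delta$. For $\tau \supseteq \lambda$, let $B_{\tau,\lambda}$ be the sum of $x^v$ over the lattice points of
\[
\BBox(\tau,\lambda) = \Big\{ \sum_{i \in \tau} a_i v_i \ \Big| \ 0 \leq a_i < 1 \mbox{ for } i \in \lambda, \ \ 0 < a_i < 1 \mbox{ for } i \in \tau \smallsetminus \lambda \Big\}.
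\]

\begin{theorem}[{\cite[Theorem 1.2]{Payne}}] \label{special}
If $\lambda$ is a special cone of $\Delta$, then
\[
\prod_{i=1}^s (1-x_i) \cdot G_\sigma \ = \ \sum_{\tau \supseteq \lambda} B_{\tau,\lambda} \cdot H_{\lk \tau} \prod_{j \notin \Star \tau} (1-x_j).
\]
\end{theorem}

\noindent The statement in \cite{Payne} displays a separate summand $H_{\lk \lambda}$. This is the contribution of the origin, which lies in $\BBox(\lambda,\lambda)$. In that form the origin must be omitted from $B_{\lambda,\lambda}$, as it is in the example closing the introduction of \cite{Payne}. Here we leave it in.

Theorem~\ref{main} is the case $\lambda = 0$ of Theorem~\ref{special}. Indeed, the zero cone then contributes $H_\Delta$, and the open box of a nonzero unimodular cone has no lattice points.

The closest earlier argument, and the simplest we know of, is Payne's own. It splits each lattice point into an integral and a fractional part, determines which points have a given fractional part, and sums over them to get Theorem~\ref{main}. Theorem~\ref{special} is then deduced by proving a lemma on the $H$-polynomials of joins, comparing stars, and regrouping the boxes. Fractional parts also underlie the related proofs of Musta\c{t}\u{a} and Payne \cite{MP} and Stapledon \cite{Stapledon}. Beck, Braun, and Vindas-Mel\'endez \cite{BBV} instead obtain the one-variable formula from Ehrhart--Macdonald reciprocity.

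Our simplification is to sum over all \emph{real} points of $\sigma$ and to discard the nonlattice points only at the end. The real points of a simplicial cone form a product of half-lines, although its lattice points in general do not form a product. So we can treat each ray separately, and the boxes and the links both appear when the product is expanded. One computation gives both theorems, with no fractional parts, no counting of fibers, and no lemma on joins.

\begin{remark}
The tools are standard; what we contribute is their use in this proof. Computing with indicator functions of real polyhedra is a familiar method in lattice point enumeration \cite{BP}. Cancelling a simplicial cone against its translates to leave a parallelepiped is classical, and appears for instance in \cite{BHS}. Our first step, sorting points by the support of their coordinates, is how Stanley computes the fine Hilbert series of a face ring \cite[Section II.1]{Stanley}, and it is also the first step in \cite{Payne}.
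\end{remark}

The whole argument can already be seen in the plane.

\begin{example}
Take $N = \Z^2$ and $v_1 = (1,0)$, $v_2 = (1,2)$, $v_3 = (1,3)$, with maximal cones $\{1,2\}$ and $\{2,3\}$ and special cone $\lambda = \{2\}$. Write $b_i$ for the formal sum of $x^v$ over the open segment from $0$ to $v_i$. Multiplying the sum over all real points of $\sigma$ by $(1-x_1)(1-x_2)(1-x_3)$ cuts each half-line down to a segment, and leaves
\begin{multline*}
(1+b_2)\big( (1-x_1)(1-x_3) + (b_1+x_1)(1-x_3) + (1-x_1)(b_3+x_3) \big) \\
= (1+b_2)(1-x_1x_3) + (1+b_2)b_1(1-x_3) + (1+b_2)b_3(1-x_1).
\end{multline*}
The terms of $1+b_2$, $(1+b_2)b_1$, and $(1+b_2)b_3$ with exponent in $N$ sum to $1$, $x^{(1,1)}$, and $0$, respectively. Hence
\[
G_\sigma = \frac{1 - x_1x_3 + x^{(1,1)}(1-x_3)}{(1-x_1)(1-x_2)(1-x_3)}.
\]
\end{example}

\section{Proof of Theorems \ref{main} and \ref{special}}

We use formal sums $\sum_{v \in N_\R} c_v x^v$ with arbitrary integer coefficients, and write $[X] = \sum_{v \in X} x^v$ for $X \subseteq N_\R$. Any formal sum can be multiplied by a Laurent polynomial. Sums supported on distinct rays of one cone of $\Delta$ can be multiplied together, since by linear independence each monomial arises at most once. No other products occur below, and these obey the usual rules.

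\begin{proof}[Proof of Theorem~\ref{special}]
Put $r_i = \sum_{a > 0} x^{a v_i}$ and $b_i = \sum_{0 < a < 1} x^{a v_i}$, where $a$ is real. Since $x_i r_i = \sum_{a > 1} x^{a v_i}$, we have
\begin{equation} \label{ray}
(1-x_i)\, r_i = b_i + x_i \quad \mbox{and} \quad (1-x_i)(1+r_i) = 1 + b_i.
\end{equation}
Each point of $\sigma$ is uniquely of the form $\sum a_i v_i$ with all $a_i \geq 0$ and $\{ i \mid a_i > 0\} \in \Delta$. Because $\lambda$ is special, $\rho = \lambda \cup \{ i \mid a_i > 0 \}$ is also in $\Delta$. Sorting the points by $\rho$ gives
\[
[\sigma] = \sum_{\rho \supseteq \lambda} \ \prod_{i \in \lambda} (1+r_i) \prod_{i \in \rho \smallsetminus \lambda} r_i.
\]
Multiply by $\prod_i (1-x_i)$, apply \eqref{ray}, and expand the factors $b_i + x_i$:
\begin{align}
\prod_{i=1}^s (1-x_i) \cdot [\sigma]
&= \sum_{\rho \supseteq \lambda} \ \prod_{i \in \lambda} (1+b_i) \prod_{i \in \rho \smallsetminus \lambda} (b_i + x_i) \prod_{j \notin \rho} (1-x_j) \notag \\
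&= \sum_{\tau \supseteq \lambda} \bigg( \prod_{i \in \lambda} (1+b_i) \prod_{i \in \tau \smallsetminus \lambda} b_i \bigg) \bigg( \sum_{\gamma \in \lk \tau} \ \prod_{i \in \gamma} x_i \prod_{j \notin \tau \cup \gamma} (1-x_j) \bigg). \label{real}
\end{align}
Here $\gamma$ is the set of indices at which $x_i$ was chosen, and $\tau = \rho \smallsetminus \gamma$. By definition, the first bracket is $[\BBox(\tau,\lambda)]$ and the second is $H_{\lk \tau} \prod_{j \notin \Star \tau} (1-x_j)$. Now delete all terms whose exponent is not in $N$. This commutes with multiplication by elements of $\Z[N]$, and it turns $[\sigma]$ into $G_\sigma$ and $[\BBox(\tau,\lambda)]$ into $B_{\tau,\lambda}$.
\end{proof}

\noindent Taking $\lambda = 0$ proves Theorem~\ref{main}. The boxes are bounded, so the right-hand sides of both theorems are Laurent polynomials. The rationality of $G_\sigma$ therefore follows as well.

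\begin{remark} \label{general}
The lattice enters only in the last step, and convexity is never used. Thus \eqref{real} holds for every finite simplicial fan in a real vector space, with $\sigma$ its support and $v_i$ any nonzero vector on the $i$th ray. Theorem~\ref{special} holds, as an identity of formal series, whenever these vectors lie in $N$, primitive or not.
\end{remark}

\section{Specialization to triangulations of polytopes}

Consider a polytope $P$ of dimension $d$ in $N'_\R$, where $N'$ is a lattice, and a triangulation $\T$ of $P$ whose vertices $w_1, \ldots, w_s$ lie in $\frac{1}{q} N'$ for some positive integer $q$. Take $N = N' \times \Z$, let $\Delta$ be the fan over $\T \times \{1\}$, and choose the generators $v_i = (q w_i, q)$.

The substitution $x^{(v,m)} \mapsto t^m$ sends $G_\sigma$ to the Ehrhart series $\Ehr_P(t)$, and each $x_i$ to $t^q$. For faces $F' \subseteq F$ of $\T$, possibly empty, let $B_{F,F'}(t)$ be the image of the corresponding box polynomial. Writing $|F|$ for the number of vertices of $F$, set
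\[
h_{\lk F}(t) = \sum_{E \in \lk F} t^{|E|} (1-t)^{d+1-|F|-|E|}.
\]

\begin{corollary}
If $F'$ is a face of every maximal simplex of $\T$, then
\[
(1-t^q)^{d+1} \Ehr_P(t) = \sum_{F \supseteq F'} B_{F,F'}(t) \cdot h_{\lk F}(t^q).
\]
\end{corollary}

\begin{proof}
By Remark~\ref{general}, Theorem~\ref{special} applies to these generators. The substitution sends the second bracket in \eqref{real} to $(1-t^q)^{s-d-1} h_{\lk F}(t^q)$. Divide both sides by $(1-t^q)^{s-d-1}$.
\end{proof}

\noindent For $q = 1$ and $F' = \emptyset$ this is the formula of Betke and McMullen \cite[Theorem 1]{BM}. For $q = 1$ and general $F'$ it is \cite[Corollary 3.3]{Payne}, with the origin counted as explained after Theorem~\ref{special}; this is the form Payne uses to compute his nonunimodal $h^*$-vectors. For $F' = \emptyset$ and general $q$ it is \cite[Theorem 3.2]{BBV}, obtained here without reciprocity.

\begin{thebibliography}{9}

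\bibitem{BP}
A.~Barvinok and J.~Pommersheim, \emph{An algorithmic theory of lattice points in polyhedra}, New perspectives in algebraic combinatorics, Math. Sci. Res. Inst. Publ., vol.~38, Cambridge Univ. Press, 1999, pp.~91--147.

\bibitem{BBV}
M.~Beck, B.~Braun, and A.~R. Vindas-Mel\'endez, \emph{Decompositions of Ehrhart $h^*$-polynomials for rational polytopes}, Discrete Comput. Geom. \textbf{68} (2022), 50--71; arXiv:2006.10076.

\bibitem{BHS}
M.~Beck, C.~Haase, and F.~Sottile, \emph{Formulas of Brion, Lawrence, and Varchenko on rational generating functions for cones}, Math. Intelligencer \textbf{31} (2009), 9--17; arXiv:math/0506466.

\bibitem{BM}
U.~Betke and P.~McMullen, \emph{Lattice points in lattice polytopes}, Monatsh. Math. \textbf{99} (1985), 253--265.

\bibitem{MP}
M.~Musta\c{t}\u{a} and S.~Payne, \emph{Ehrhart polynomials and stringy Betti numbers}, Math. Ann. \textbf{333} (2005), 787--795.

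\bibitem{Payne}
S.~Payne, \emph{Ehrhart series and lattice triangulations}, Discrete Comput. Geom. \textbf{40} (2008), 365--376; arXiv:math/0702052.

\bibitem{Stanley}
R.~Stanley, \emph{Combinatorics and commutative algebra}, 2nd ed., Progress in Mathematics, vol.~41, Birkh\"auser, 1996.

\bibitem{Stapledon}
A.~Stapledon, \emph{Weighted Ehrhart theory and orbifold cohomology}, Adv. Math. \textbf{219} (2008), 63--88; arXiv:0711.4382.

\end{thebibliography}

\end{document}
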